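\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ldim}{\underline{\dim}_B}
\newcommand{\udim}{\overline{\dim}_B}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dimensions of average conformal hyperbolic sets]
{Dimensions of $C^1$ Average Conformal Hyperbolic Sets: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of a theorem of Wang, Wang, Cao and Zhao. For a transitive, locally maximal, average conformal hyperbolic set of a $C^1$ diffeomorphism, the Hausdorff and box dimensions coincide, equal the sum of the dimensions of a stable and an unstable slice, and are continuous under $C^1$ perturbation. All three assertions are derived from one inequality between distances and a covering argument. No entropy, pressure, Markov partition, smooth approximation or regularity theorem for foliations is used.
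\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic set is usually measured by cutting it along stable and unstable manifolds, finding the dimension of each slice, and adding the results. Since the work of Bowen \cite{Bo79} and Ruelle \cite{Ru82} on conformal repellers, the main tool for such computations has been topological pressure; the books \cite{Ba08,Pes97} describe this theory.

Conformality can be weakened to a condition on Lyapunov exponents. Ban, Cao and Hu \cite{bch} called a repeller average conformal if each of its ergodic measures has a single exponent, and they found the dimension of such repellers. Wright \cite{wr} and Wang, Wang, Cao and Zhao \cite{wwcz} studied the corresponding hyperbolic sets. In this paper, we give an elementary proof of the main theorem of \cite{wwcz}.

\subsection{Notions and Set-up}\label{ns}
Throughout, $f$ is a $C^1$ diffeomorphism of a compact Riemannian manifold $M$ with distance $d$, and $B(x,r)$ denotes an open ball. For a linear map $A$, put $m(A)=\min_{\|v\|=1}\|Av\|$.

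Let $\Lambda$ be a \emph{hyperbolic set} of $f$. Thus $\Lambda$ is compact and invariant, and it carries a continuous invariant splitting $T_\Lambda M=E^s\oplus E^u$ such that $\|Df^n|_{E^s}\|$ and $\|Df^{-n}|_{E^u}\|$ tend to zero exponentially and uniformly. We assume that $\Lambda$ is \emph{locally maximal}, so that $\Lambda=\bigcap_{n\in\mathbb Z}f^n(U)$ for a small neighborhood $U$ of $\Lambda$. The map $f$ is \emph{transitive} on $\Lambda$ if some forward orbit is dense in $\Lambda$. Every tail of that orbit is then dense, and $f^{-1}$ is transitive as well \cite[Chapter 5]{wal}.

For $x\in\Lambda$ and $\beta>0$, the local stable and unstable manifolds are
\begin{align*}
W^s_\beta(f,x)&=\{y\in M: d(f^nx,f^ny)\le\beta\text{ for all }n\ge0\},\\
W^u_\beta(f,x)&=\{y\in M: d(f^{-n}x,f^{-n}y)\le\beta\text{ for all }n\ge0\}.
\end{align*}
We call the compact sets
\[
\Lambda^i_\beta(x)=W^i_\beta(f,x)\cap\Lambda,\qquad i\in\{u,s\},
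\]
the \emph{slices} of $\Lambda$. Observe that $y\in\Lambda^i_\beta(x)$ implies $x\in\Lambda^i_\beta(y)$. From hyperbolic theory we take three textbook facts (see \cite[Sections 6.4 and 18.2]{kh} and \cite{shub}).
\begin{enumerate}
\item[(H1)] There is $\beta_0>0$ such that $d(f^nx,f^ny)\to0$ as $n\to\infty$, uniformly in $x\in\Lambda$ and $y\in\Lambda^s_{\beta_0}(x)$. The same holds for $f^{-n}$ and $y\in\Lambda^u_{\beta_0}(x)$.
\item[(H2)] For each $\varepsilon>0$ there is $\eta(\varepsilon)>0$ such that $\Lambda^s_\varepsilon(x)\cap\Lambda^u_\varepsilon(y)\ne\emptyset$ whenever $x,y\in\Lambda$ and $d(x,y)<\eta(\varepsilon)$.
\item[(H3)] For $g$ in a $C^1$ neighborhood $\mathcal U$ of $f$, there is a homeomorphism $h_g$ from $\Lambda$ onto $\Lambda_g=\bigcap_{n\in\mathbb Z}g^n(U)$ with $h_g\circ f=g\circ h_g$. Moreover $h_f=\mathrm{id}$, and $h_g\to\mathrm{id}$ uniformly as $g\to f$.
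\end{enumerate}

\subsection{Dimension of Conformal and Average Conformal Hyperbolic Sets}
McCluskey and Manning \cite{MM83} expressed the Hausdorff dimension of the slices of a surface horseshoe through pressure, and Takens \cite{t88} treated the box dimension. Palis and Viana \cite{pv88} handled $C^1$ horseshoes by showing that conjugacies and holonomies are H\"older with exponents near one. Conformal sets of $C^{1+\alpha}$ diffeomorphisms in higher dimension are covered in \cite{Ba08,Pes97}.

In the average conformal case, Wright \cite{wr} computed the dimension of the slices from Barreira's estimates \cite{ba96} and non-additive pressure. His passage to the whole set appeals to Lipschitz holonomies through a bunching criterion, and criteria of that kind require more than $C^1$ smoothness. The proof in \cite{wwcz} works in class $C^1$ and also gives continuity. It bounds the dimensions of the slices by zeros of pressure functions of $f^{2^k}$, using equilibrium states and the entropy of generic points, and it brings the two bounds together by sub-additive and super-additive variational principles. To control holonomies, it approximates an iterate of $f$ by $C^2$ maps and applies the $C^1$ regularity theorem for their foliations. This approximation is used again in \cite{cwz}.

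\subsection{Statement of Main Result}\label{statement}
From now on, $\dim$ stands for any one of the Hausdorff dimension $\dim_H$, the lower box dimension $\ldim$ and the upper box dimension $\udim$.

\begin{maintheorem}[Wang, Wang, Cao and Zhao \cite{wwcz}]\label{main}
Suppose that a $C^1$ diffeomorphism $f$ is transitive on a locally maximal average conformal hyperbolic set $\Lambda$. Then $\dim_H\Lambda=\ldim\Lambda=\udim\Lambda$, and
\[
\dim\Lambda=\dim\big(W^u_\beta(f,x)\cap\Lambda\big)+\dim\big(W^s_\beta(f,x)\cap\Lambda\big)
\]
for all $x\in\Lambda$ and $0<\beta\le\beta_0$. In addition, $\dim\Lambda_g\to\dim\Lambda$ as $g\to f$ in the $C^1$ topology.
\end{maintheorem}

The theorem only compares dimensions, so we never compute them. For a suitable iterate of $f$, any two nearby points separate at almost the maximal rate in at least one direction of time (Lemma \ref{onestep}). This property survives perturbation, and it controls both the conjugacy $h_g$ and the product structure. Next, one efficient finite cover of a slice is concatenated with itself to give efficient covers at all scales (Lemma \ref{cover}). This bounds the box dimensions of all slices, and of $\Lambda$, directly by Hausdorff dimensions of slices.

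Several of the ideas are borrowed. The use of H\"older exponents tending to one comes from \cite{pv88,wwcz}. The alternative between forward and backward expansion is the defining property of Fathi's hyperbolic metrics \cite{fa89}, and Artigue \cite{ar} studied an exact version with constant rate. Here it is applied to the Riemannian distance, with a variable rate. Our stopping times are those of Moran covers \cite{Pes97}. Iterating a finite cover is the implicit method of McLaughlin \cite{mcl} and Falconer \cite{fal89}, and Bowen \cite{b73} used the same device for entropy.

Section \ref{np} collects the facts on dimension that we need and turns average conformality into a uniform estimate. Section \ref{proof} proves Theorem \ref{main}.

\section{Definitions and Preliminaries}\label{np}

\subsection{Dimensions of Sets}
The Hausdorff dimension of a set $X$ is the infimum of those $t>0$ for which $X$ has countable covers $\{U_i\}$ with $\sum_i(\diam U_i)^t$ arbitrarily small. If $\mathcal N(X,r)$ balls of radius $r$ are needed to cover $X$, then $\ldim X$ and $\udim X$ are the lower and upper limits of $\log\mathcal N(X,r)/\log(1/r)$ as $r\to0$. We use the following properties \cite[Chapters 2, 3 and 7]{fal03}. They are stated there in Euclidean space, into which $M$ has a bi-Lipschitz embedding.
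\begin{enumerate}
\item[(D1)] The three dimensions are monotone, and $\dim_H\le\ldim\le\udim$. Also $\dim_H(X\cup Y)=\max\{\dim_HX,\dim_HY\}$.
\item[(D2)] If $\Psi$ is $\gamma$-H\"older on $X$, where $0<\gamma\le1$, then $\dim\Psi(X)\le\gamma^{-1}\dim X$.
\item[(D3)] $\dim_H(X\times Y)\ge\dim_HX+\dim_HY$ for nonempty compact $X$ and $Y$.
\end{enumerate}
Note that a bounded map $\Psi$ is $\gamma$-H\"older if there are $c,C>0$ such that, for all $r\in(0,1)$, points at distance less than $cr$ have images at distance at most $Cr^\gamma$.

\subsection{Average Conformal Hyperbolic Sets}

\begin{definition}[\cite{wr,wwcz}]
The hyperbolic set $\Lambda$ is \emph{average conformal} if, ignoring multiplicity, each ergodic invariant measure on $\Lambda$ has exactly one positive and exactly one negative Lyapunov exponent.
\end{definition}

We assume this for the rest of the paper. Both $E^u$ and $E^s$ are then nonzero everywhere, since every orbit closure supports an ergodic measure. Replacing $f$ by $f^{-1}$ preserves our hypotheses and exchanges $u$ and $s$.

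The next lemma is a form of \cite[Theorem 4.2]{bch}; see also \cite{wr,wwcz}. We prove it by the standard device of lifting the dynamics to unit vectors.

\begin{lemma}\label{uniform}
For each $\gamma\in(0,1)$, as $n\to\infty$,
\[
\frac{m(D_xf^n|_{E^u})}{\|D_xf^n|_{E^u}\|^\gamma}\to\infty
\quad\text{and}\quad
\frac{m(D_xf^{-n}|_{E^s})}{\|D_xf^{-n}|_{E^s}\|^\gamma}\to\infty
\]
uniformly in $x\in\Lambda$.
\end{lemma}

\begin{proof}
By symmetry we only consider $E^u$. Since $m(D_xf^n|_{E^u})^{1-\gamma}$ grows exponentially and uniformly, it is enough to show that
\begin{equation}\label{subexp}
\frac1n\log\frac{\|D_xf^n|_{E^u}\|}{m(D_xf^n|_{E^u})}\to0\quad\text{uniformly in }x.
\end{equation}
Consider the compact space of triples $(x,v,w)$, where $x\in\Lambda$ and $v,w\in E^u(x)$ are unit vectors. The derivative, followed by normalization, induces a continuous map $T$ of this space. The continuous function $\psi(x,v,w)=\log(\|D_xf\,v\|/\|D_xf\,w\|)$ has Birkhoff sums $\log(\|D_xf^nv\|/\|D_xf^nw\|)$.

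If \eqref{subexp} fails, there are $\varepsilon>0$ and arbitrarily long $T$-orbit segments on which $\psi$ has average at least $\varepsilon$. A weak$^*$ limit of their empirical measures is invariant, and one of its ergodic components $\nu$ satisfies $\int\psi\,d\nu\ge\varepsilon$. The projection $\mu$ of $\nu$ to $\Lambda$ is ergodic. For $\nu$-almost every $(x,v,w)$, the growth rates of $v$ and $w$ are positive Lyapunov exponents of $\mu$, and by Birkhoff's theorem they differ by at least $\varepsilon$. This contradicts average conformality.
\end{proof}

\section{Proof of Main Result}\label{proof}

We treat in turn the conjugacy, the slices and the product structure. The first result concerns $h_g$ on the whole of $\Lambda$.

\begin{theorem}\label{conj}
For each $\gamma\in(0,1)$, both $h_g$ and $h_g^{-1}$ are $\gamma$-H\"older when $g$ is sufficiently $C^1$ close to $f$.
\end{theorem}

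Its proof rests on two lemmas, which contain all the geometry of this paper. For $g\in\mathcal U$, define a metric on $\Lambda$ by
\[
d_g(y,z)=d(h_gy,h_gz).
\]
In particular $d_f=d$.

\begin{lemma}\label{onestep}
For each $\gamma\in(0,1)$ there are an iterate $F=f^N$ with $N\ge1$, continuous functions $a_+,a_-:\Lambda\to(1,\infty)$, a number $\delta\in(0,\beta_0)$ and a neighborhood $\mathcal V\subset\mathcal U$ of $f$ with the following property. If $g\in\mathcal V$, $x\in\Lambda$ and $y,z\in\Lambda\cap B(x,2\delta)$, then
\begin{align}
d_g(F^{\pm1}y,F^{\pm1}z)&\le a_\pm(x)\,d_g(y,z)&&\text{for both signs},\label{upper}\\
d_g(F^{\pm1}y,F^{\pm1}z)&\ge a_\pm(x)^\gamma\,d_g(y,z)&&\text{for at least one sign}.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $K\ge1$ bound the norms of the two projections of the splitting $E^s\oplus E^u$. Put
\[
a_+(x)=3K\|D_xF|_{E^u}\|,\qquad a_-(x)=3K\|D_xF^{-1}|_{E^s}\|.
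\]
By Lemma \ref{uniform}, we can fix $N$ so large that $DF$ expands $E^u$, contracts $E^s$, and satisfies
\[
m(D_xF|_{E^u})>2Ka_+(x)^\gamma,\qquad m(D_xF^{-1}|_{E^s})>2Ka_-(x)^\gamma
\]
for all $x\in\Lambda$. Then every unit vector $v=v^s+v^u\in T_xM$ satisfies
\begin{equation}\label{linear}
\begin{aligned}
\|D_xF^{\pm1}v\|&<a_\pm(x)&&\text{for both signs},\\
\|D_xF^{\pm1}v\|&>a_\pm(x)^\gamma&&\text{for at least one sign}.
\end{aligned}
\end{equation}
The first line holds because $\|v^s\|,\|v^u\|\le K$. For the second, if $\|v^u\|\ge1/2$, then $\|D_xFv\|\ge K^{-1}\|D_xFv^u\|>a_+(x)^\gamma$. Otherwise $\|v^s\|\ge1/2$, and the same estimate applies to $F^{-1}$.

Suppose that no choice of $\delta$ and $\mathcal V$ works. By compactness, there are $g_j\to f$ and points $x_j,y_j,z_j\in\Lambda$, all tending to one point $x$, for which \eqref{upper} or \eqref{lower} fails. Necessarily $y_j\ne z_j$. By (H3), the distinct points $y_j'=h_{g_j}y_j$ and $z_j'=h_{g_j}z_j$ also tend to $x$. Take normal coordinates at $x$ and at $F^{\pm1}x$, and pass to a subsequence along which $(y_j'-z_j')/\|y_j'-z_j'\|$ tends to a unit vector $v$. Since $g_j^{\pm N}\to F^{\pm1}$ in $C^1$, the mean value inequality gives
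\[
\frac{d_{g_j}(F^{\pm1}y_j,F^{\pm1}z_j)}{d_{g_j}(y_j,z_j)}
=\frac{d(g_j^{\pm N}y_j',g_j^{\pm N}z_j')}{d(y_j',z_j')}
\longrightarrow\|D_xF^{\pm1}v\|.
\]
Also $a_\pm(x_j)\to a_\pm(x)$. As the inequalities \eqref{linear} are strict, both \eqref{upper} and \eqref{lower} hold for large $j$, a contradiction.
\end{proof}

Whenever $\gamma$ is given, $F$, $a_\pm$, $\delta$ and $\mathcal V$ are taken from Lemma \ref{onestep}. The definition and the constants below depend on this choice.

\begin{definition}
Let $r>0$. A \emph{forward $r$-cylinder} of length $n\ge0$ is a set
\[
\{y\in\Lambda: d(F^ky,x_k)<2\delta\text{ for }0\le k<n\},
\quad\text{where }x_k\in\Lambda\text{ and }\prod_{k=0}^{n-1}a_+(x_k)\ge\frac1r.
\]
A \emph{backward $r$-cylinder} is defined with $F^{-1}$ and $a_-$ in place of $F$ and $a_+$.
\end{definition}

The points $x_k$ need not form an orbit. Hence, if $Z$ is a forward $r$-cylinder of length $n$ and $Z'$ is a forward $r'$-cylinder, their \emph{concatenation} $Z\cap F^{-n}Z'$ is a forward $rr'$-cylinder. For $r\ge1$, the set $\Lambda$ is an $r$-cylinder of length zero.

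\begin{lemma}\label{cyl}
Fix $\gamma\in(0,1)$. There are constants $C>0$ and $c_g>0$, $g\in\mathcal V$, such that the following holds for all $r\in(0,1)$ and $g\in\mathcal V$.
\begin{enumerate}
\item[(1)] The intersection of a forward $r$-cylinder with a backward $r$-cylinder has $d_g$-diameter at most $Cr^\gamma$.
\item[(2)] For each $x\in\Lambda$ there are a forward $r$-cylinder $Z^+(x,r)$ and a backward $r$-cylinder $Z^-(x,r)$ such that
\[
\Lambda^s_\delta(y)\subset Z^+(x,r)\quad\text{and}\quad\Lambda^u_\delta(y)\subset Z^-(x,r)
\]
for all $y\in\Lambda$ with $d_g(x,y)<c_gr$, and in particular for $y=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\ne z$ lie in both cylinders, and put $\ell_k=d_g(F^ky,F^kz)>0$. The cylinders have positive length, so \eqref{lower} gives $\ell_1\ge\ell_0$ or $\ell_{-1}\ge\ell_0$. By symmetry assume $\ell_1\ge\ell_0$, and let $x_0,\dots,x_{n-1}$ define the forward cylinder.

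If $1\le k<n$ and $\ell_k\ge\ell_{k-1}$, then \eqref{lower} for the points $x_k,F^ky,F^kz$ cannot hold with the minus sign, because $a_->1$. Thus $\ell_{k+1}\ge a_+(x_k)^\gamma\ell_k\ge\ell_k$. Let $A$ be a common upper bound for $a_+$ and $a_-$. By induction,
\[
\diam M\ge\ell_n\ge\ell_0\prod_{k=1}^{n-1}a_+(x_k)^\gamma\ge\ell_0\,(Ar)^{-\gamma}.
\]
So we may take $C=A\diam M$.

(2) Since $h_g^{-1}$ is uniformly continuous, there is $c_g>0$ such that $d_g(y,z)<c_g$ implies $d(y,z)<\delta$. Let $n$ be the least integer with $\prod_{k<n}a_+(F^kx)\ge1/r$, and let $Z^+(x,r)$ be the cylinder defined by $x,Fx,\dots,F^{n-1}x$. Suppose that $d_g(x,y)<c_gr$. We claim that
\[
d_g(F^kx,F^ky)\le d_g(x,y)\prod_{j<k}a_+(F^jx)<c_g\qquad(0\le k<n).
\]
The second inequality follows from the minimality of $n$. The first follows by induction: the claim at time $k$ gives $d(F^kx,F^ky)<\delta$, so \eqref{upper} applies at $F^kx$. Consequently every $z\in\Lambda^s_\delta(y)$ satisfies $d(F^kx,F^kz)<2\delta$ for $0\le k<n$, that is, $z\in Z^+(x,r)$. The construction of $Z^-(x,r)$ is symmetric.
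\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
Let $g,g'\in\mathcal V$ and $r\in(0,1)$. If $d_g(x,y)<c_gr$, then $x$ and $y$ lie in $Z^+(x,r)\cap Z^-(x,r)$ by Lemma \ref{cyl}(2), and so $d_{g'}(x,y)\le Cr^\gamma$ by Lemma \ref{cyl}(1). Hence $h_{g'}\circ h_g^{-1}$ is $\gamma$-H\"older. Now take one of $g,g'$ equal to $f$.
\end{proof}

From here on Lemma \ref{cyl} is needed only for $g=f$, and we write $c=c_f$. We turn to the slices.

\begin{theorem}\label{slices}
If $f$ is transitive on $\Lambda$, there are numbers $t_u$ and $t_s$ such that
\[
\dim_H\Lambda^i_\beta(x)=\ldim\Lambda^i_\beta(x)=\udim\Lambda^i_\beta(x)=t_i
\]
for all $i\in\{u,s\}$, $x\in\Lambda$ and $0<\beta\le\beta_0$.
\end{theorem}

The following covering lemma takes the place of thermodynamic formalism.

\begin{lemma}\label{cover}
Let $f$ be transitive on $\Lambda$, and fix $\gamma\in(0,1)$, $p\in\Lambda$ and $0<\beta\le\beta_0$. If $t>\dim_H\Lambda^u_\beta(p)$, then $\Lambda$ can be covered by $O(r^{-t})$ forward $r$-cylinders as $r\to0$. If $t>\dim_H\Lambda^s_\beta(p)$, the same is true with backward $r$-cylinders.
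\end{lemma}

\begin{proof}
By symmetry we only prove the first assertion. We begin by finding an integer $L$ such that
\begin{equation}\label{section}
\Lambda=\bigcup_{y\in X}\Lambda^s_\delta(y),\qquad\text{where }X=\bigcup_{k=0}^Lf^k\Lambda^u_\beta(p).
\end{equation}
Put $\varepsilon=\min\{\delta,\beta/2\}$. Take $z\in\Lambda$ with a dense forward orbit and $d(z,p)<\eta(\varepsilon)$. By (H2) there is $q\in\Lambda^s_\varepsilon(z)\cap\Lambda^u_\varepsilon(p)$, and by (H1) its forward orbit is dense too. Choose $L$ so that the balls $B(f^kq,\eta(\varepsilon))$, $0\le k\le L$, cover $\Lambda$. If $x\in\Lambda$ lies in the $k$th ball, then by (H2) the slice $\Lambda^s_\varepsilon(x)$ contains a point $y$ of
\[
\Lambda^u_\varepsilon(f^kq)\subset f^k\Lambda^u_\varepsilon(q)\subset f^k\Lambda^u_\beta(p)\subset X.
\]
Thus $x\in\Lambda^s_\delta(y)$, which proves \eqref{section}.

The set $X$ is compact, and $\dim_HX<t$ by (D1) and (D2). It can therefore be covered by finitely many balls $B(x_i,cr_i)$ with $x_i\in X$, $r_i>0$ and
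\[
\sum_ir_i^t<1.
\]
By \eqref{section} and Lemma \ref{cyl}(2), the cylinders $Z^+(x_i,r_i)$ cover $\Lambda$.

Let $Q(r)$ be the least number of forward $r$-cylinders that cover $\Lambda$, so that $Q(r)=1$ for $r\ge1$. Concatenating each $Z^+(x_i,r_i)$ with the members of a cover of $\Lambda$ by forward $(r/r_i)$-cylinders, we obtain
\[
Q(r)\le\sum_iQ(r/r_i).
\]
Put $r_*=\min_ir_i$ and $r^*=\max_ir_i<1$. The bound $Q(r)\le(r_*r)^{-t}$ holds on $[1,1/r_*]$. Suppose that it holds on $[b,1/r_*]$, where $0<b\le1$. For $r\in[r^*b,b)$, every $r/r_i$ belongs to $[b,1/r_*]$, and so
\[
Q(r)\le(r_*r)^{-t}\sum_ir_i^t\le(r_*r)^{-t}.
\]
By induction the bound holds for all $r\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slices}]
Take $x,p\in\Lambda$ and $\beta,\beta'\in(0,\beta_0]$. Let $t>\dim_H\Lambda^u_{\beta'}(p)$ and $\gamma\in(0,1)$. By (H1) and Lemma \ref{cyl}(2), there is $k\ge0$ such that
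\[
f^{-k}\Lambda^u_\beta(x)\subset\Lambda^u_\delta(f^{-k}x)\subset Z^-(f^{-k}x,r)\qquad\text{for all }r\in(0,1).
\]
By Lemmas \ref{cover} and \ref{cyl}(1), the set on the left is covered by $O(r^{-t})$ sets of diameter at most $Cr^\gamma$. Since $f^k$ is Lipschitz, $\udim\Lambda^u_\beta(x)\le t/\gamma$. As $t$ and $\gamma$ were arbitrary,
\[
\udim\Lambda^u_\beta(x)\le\dim_H\Lambda^u_{\beta'}(p).
\]
This holds for every pair of unstable slices, so by (D1) all their dimensions have one common value $t_u$. Applying the result to $f^{-1}$ gives $t_s$.
\end{proof}

For the product structure, we need H\"older continuity in one direction only.

\begin{theorem}\label{product}
For each $\gamma\in(0,1)$ and $p\in\Lambda$ there is $\rho\in(0,\beta_0)$ such that $\Lambda^u_\rho(p)\times\Lambda^s_\rho(p)$ is the image of a subset of $\Lambda$ under a $\gamma$-H\"older map.
\end{theorem}

\begin{proof}
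Take $0<\rho<\min\{\delta,\eta(\delta)/2\}$. For $(y,z)\in\Lambda^u_\rho(p)\times\Lambda^s_\rho(p)$, use (H2) to choose a point $\Phi(y,z)\in\Lambda^s_\delta(y)\cap\Lambda^u_\delta(z)$. Suppose that $w=\Phi(y,z)$ and $w'=\Phi(y',z')$ satisfy $d(w,w')<cr$, where $r\in(0,1)$. We have $y\in\Lambda^s_\delta(w)$, $y'\in\Lambda^s_\delta(w')$ and $y,y'\in\Lambda^u_\delta(p)$, and the symmetric statements hold for $z,z'$. Hence Lemma \ref{cyl}(2) gives
\[
y,y'\in Z^+(w,r)\cap Z^-(p,r),\qquad z,z'\in Z^+(p,r)\cap Z^-(w,r).
\]
By Lemma \ref{cyl}(1), both $d(y,y')$ and $d(z,z')$ are at most $Cr^\gamma$. Therefore $\Phi$ is injective and its inverse is $\gamma$-H\"older.
\end{proof}

The main result now follows.

\begin{proof}[Proof of Theorem \ref{main}]
Let $t_u$ and $t_s$ be given by Theorem \ref{slices}, and let $\gamma\in(0,1)$.

\smallskip
{\bf Step 1.} Theorem \ref{product}, together with (D1)--(D3), yields
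\[
\dim_H\Lambda\ge\gamma\dim_H\big(\Lambda^u_\rho(p)\times\Lambda^s_\rho(p)\big)\ge\gamma(t_u+t_s).
\]

{\bf Step 2.} Let $t>t_u$ and $t'>t_s$. By Lemma \ref{cover}, the set $\Lambda$ is covered by $O(r^{-t})$ forward $r$-cylinders, and also by $O(r^{-t'})$ backward $r$-cylinders. Intersecting the two covers gives $O(r^{-t-t'})$ sets, each of diameter at most $Cr^\gamma$ by Lemma \ref{cyl}(1). Hence $\udim\Lambda\le(t+t')/\gamma$. Letting $t\to t_u$, $t'\to t_s$ and $\gamma\to1$ here and in Step 1, we get
\[
t_u+t_s\le\dim_H\Lambda\le\ldim\Lambda\le\udim\Lambda\le t_u+t_s.
\]
In view of Theorem \ref{slices}, this proves all the asserted equalities.

\smallskip
{\bf Step 3.} For each $\gamma\in(0,1)$, Theorem \ref{conj} and (D2) show that
\[
\gamma\dim\Lambda\le\dim\Lambda_g\le\gamma^{-1}\dim\Lambda
\]
for all $g$ sufficiently $C^1$ close to $f$. Thus $\dim\Lambda_g\to\dim\Lambda$ as $g\to f$.
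\end{proof}

\begin{remark}
Step 3 uses neither transitivity nor average conformality of $\Lambda_g$. In \cite{wr,wwcz}, the numbers $t_u$ and $t_s$ are also identified as zeros of pressure functions. That identification is not part of Theorem \ref{main}, and it is neither used nor reproved here.
\end{remark}

\end{document}
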